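\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title[Equianalytic families of plane curves]{Irreducibility of equianalytic families\\ of plane curves}
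\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the family of irreducible complex plane curves of degree $d$ whose singularities have prescribed analytic types. Greuel, Lossen, and Shustin proved that it is irreducible when the sum of the squares of the Tjurina numbers is small compared to $d^{2}$, and they asked whether this condition is sharp. We show that the exponent $2$ can be lowered to $5/3$, and that $5/3$ is optimal. This follows from a finer criterion which is asymptotically proper for the singularities $y^{m}+x^{n}$ and for singularities of bounded multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_{1},\ldots,S_{r}$ be analytic types of reduced complex plane curve singularities. Let $V_{d}(S_{1},\ldots,S_{r})$ denote the locus of irreducible curves of degree $d$ in $\bP^{2}$ which have exactly $r$ singular points, of types $S_{1},\ldots,S_{r}$. Its expected dimension is $d(d+3)/2-\sum \tau(S_{i})$, where $\tau$ is the Tjurina number. The question we address is when this locus is irreducible.

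For nodes it is always irreducible by \cite{Har86}, while for sextics with six cusps it is not by \cite{Zar71}. For arbitrary analytic types the best known criterion is due to Greuel, Lossen, and Shustin. By \cite{GLS00} the family is irreducible or empty if $\max \tau(S_{i}) \leq \frac{2}{5}d-1$ and
\begin{equation} \label{eq:gls}
\frac{25}{2}\,\#(\text{nodes}) + 18\,\#(\text{cusps}) + \frac{10}{9} \sum_{\tau(S_{i}) \geq 3} (\tau(S_{i})+2)^{2} < d^{2}.
\end{equation}
In contrast, the family is non-empty under a condition which is linear in the Milnor numbers (\cite{Shu04}). The problem of finding the right local invariants for irreducibility, or of showing that those in \eqref{eq:gls} cannot be improved, is posed in \cite[Section 7]{GLS06} and again in \cite{GS21}. In this paper we determine the correct power of the Tjurina number.

\subsection{Summary of main results}

Let $S$ be the type of a singular germ $f(x,y)=0$. We write $m(S)$ for its multiplicity and $\mu(S)$ for its Milnor number. For a branch $b$ of the germ, let $m_{b}$ be the multiplicity of $b$ and let $o_{b}$ be the order of the ideal $(f_{x},f_{y})$ along the normalization of $b$. We set
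\begin{equation*}
\rho(S) = \max_{b} \frac{o_{b}}{m_{b}}, \qquad \qquad \lambda(S) = \mu(S) \cdot \min \left\{ m(S)^{2}, \ \rho(S), \ \mu(S)^{2/3} \right\}.
\end{equation*}
Since $\rho(S) \geq 1$, we have $\mu(S) \leq \lambda(S) \leq \mu(S)^{5/3}$.

\begin{theo} \label{theo:main1}
Let $S_{1},\ldots,S_{r}$ be analytic singularity types, with $r \geq 1$, and let $d$ be a positive integer such that
\begin{equation} \label{eq:main}
\sum_{i=1}^{r} \lambda(S_{i}) \leq \frac{(d+3)^{2}}{48}.
\end{equation}
Then $V_{d}(S_{1},\ldots,S_{r})$ is non-empty, irreducible, unirational, and of the expected dimension. The singular points of its general member are general points of $\bP^{2}$.
\end{theo}

For example, a single singularity gives an irreducible family as soon as $d \geq 7\mu^{5/6}$ or $d \geq 7m\sqrt{\mu}$, whereas \eqref{eq:gls} requires $d$ to grow linearly in $\tau$.

Our second theorem produces reducible families. We write $V_{d}(rS)$ when all $r$ types are equal to $S$.

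\begin{theo} \label{theo:main2}
Let $S$ be the analytic type of $y^{m}+x^{n}$, where $48 \leq m \leq n$. There are pairs $(r,d)$ with $d$ arbitrarily large such that
\begin{equation*}
r \cdot \lambda(S) \leq r \cdot \mu(S) \cdot \min\{m^{2},n\} \leq 26 d^{2}
\end{equation*}
and such that $V_{d}(rS)$ has one component of the expected dimension and another of larger dimension.
\end{theo}

Together these theorems identify the optimal exponent.

\begin{coro} \label{coro:exponent}
If $\sum \tau(S_{i})^{5/3} \leq (d+3)^{2}/78$, then $V_{d}(S_{1},\ldots,S_{r})$ is irreducible. On the other hand, for every $\gamma<5/3$ and every $c>0$ there is a reducible family $V_{d}(S_{1},\ldots,S_{r})$ with $\sum \tau(S_{i})^{\gamma} \leq c\,d^{2}$.
\end{coro}

\subsection{Asymptotically proper conditions}

Greuel, Lossen, and Shustin call a sufficient condition asymptotically proper if it is optimal for each singularity type up to a constant factor that does not depend on the type. We use the following form of their notion.

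\begin{defi}
Suppose that an inequality $\sum a(S_{i}) \leq c\,(d+3)^{2}$ guarantees that $V_{d}(S_{1},\ldots,S_{r})$ is non-empty and irreducible. It is asymptotically proper on a class $\mathcal{S}$ of types if there is a constant $B$ with the following property. For every $S \in \mathcal{S}$ there are pairs $(r,d)$ with $d$ arbitrarily large such that $r \cdot a(S) \leq Bd^{2}$ and $V_{d}(rS)$ is empty or reducible.
\end{defi}

By Corollary \ref{coro:exponent}, a condition which is quadratic in the Tjurina numbers is not asymptotically proper on any class where $\tau$ is unbounded. For our condition we have:

\begin{coro} \label{coro:proper}
Condition \eqref{eq:main} is asymptotically proper on the class of all types $y^{m}+x^{n}$, and on every class of types of bounded multiplicity.
\end{coro}

\begin{rema}
We do not prove that \eqref{eq:main} is asymptotically proper on the class of all analytic types. We have also not tried to optimize the constant $48$; for singularities with small Tjurina number, \eqref{eq:gls} remains the better bound.
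\end{rema}

\subsection{Our methods}

We first attach to each type a cluster of infinitely near points which determines it and whose size is linear in $\mu$ (Lemma \ref{lemm:cluster}, Lemma \ref{lemm:determines}). We move these clusters by local changes of coordinates. An unexpected component then gives a locus of clusters whose codimension is at most the superabundance $h$ of the corresponding linear system (Lemma \ref{lemm:codim}).

Using a Zariski decomposition, we represent the superabundance by an $h$-dimensional space of rational $2$-forms with poles along a curve $D$ of small degree (Proposition \ref{prop:forms}). The poles can have high order, so the number of conditions needed for the clusters to lie on $D$ may be far smaller than $h$. For this reason we also use the motions which preserve $D$. Counting both kinds of conditions, we find a nonzero form whose residues vanish against all such motions (Proposition \ref{prop:kernel}). For this form we prove a local inequality at each singular point (Proposition \ref{prop:local}), and this is where $\lambda$ appears. Adding up the local inequalities gives a contradiction.

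The families in Theorem \ref{theo:main2} consist of curves whose equation is a perfect power modulo a high power of the equation of $D$.

\subsection{Previous works}

Quadratic irreducibility criteria for arbitrary singularities go back to \cite{Shu96}. The criterion \eqref{eq:gls} was proved using the Castelnuovo function, and \cite{Kei03} and \cite{Kei05} give criteria on other surfaces. As in those papers, we deduce irreducibility from an $h^{1}$-vanishing statement at the general point of each component. The surveys \cite{GLS06} and \cite{GS21} give a full account of the subject.

Producing a curve of small degree from a superabundant linear system is a standard step. It is done with Bogomolov instability in \cite{CS97} and \cite{GLS97}, and the use of Zariski decompositions in arguments of this kind is due to Sakai (\cite{Sak90}). Differentiating a curve which follows a family of points is the technique of \cite{EL93} and \cite{Xu94}. Moving a zero-dimensional scheme by local automorphisms in order to constrain the curves containing it is the approach of \cite{Shu04}. Our examples are deformations of curves $U^{n}+G^{m}Q=0$, a shape of equation which goes back to Segre and Zariski and was used for cuspidal curves in \cite{GLS00}.

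\

\noindent
{\bf Notation:} The ground field is $\bC$. For a point $p$ of a smooth surface, $\cO_{p}$ is the ring of holomorphic germs and $(f \cdot g)_{p}$ is the local intersection number. A cluster is a finite set of proper and infinitely near points which contains the predecessors of each of its points. On the blow-up of a cluster in $\bP^{2}$, we write $H$ for the pullback of a line and $E_{q}$ for the total transform of the exceptional curve of the point $q$. Thus the classes $H,E_{q}$ are pairwise orthogonal, $E_{q}^{2}=-1$, and the canonical class is $-3H+\sum E_{q}$. The multiplicity of a curve at $q$ always means the multiplicity of its strict transform.

\section{Preliminaries}

\subsection{Plane curve singularities}

We recall some standard facts, for which we refer to \cite{CA00}. Let $f=0$ be a reduced singular germ of multiplicity $m$ at a point $p$. Let $m_{q}$ be its multiplicity at an infinitely near point $q$, and let $m_{q,b}$ be the multiplicity of the branch $b$ at $q$. The order of the conductor along $b$ is
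\begin{equation*}
c_{b} = \sum_{q} m_{q,b}(m_{q}-1).
\end{equation*}
A function on the normalization which vanishes to order at least $c_{b}$ on every branch $b$ lies in $\cO_{p}/(f)$. If $\ord_{b}x=m_{b}$, then $\ord_{b}f_{y}=o_{b}$. Moreover
\begin{equation} \label{eq:teissier}
o_{b} = c_{b}+m_{b}-1, \qquad \qquad \sum_{b} o_{b} = \mu+m-1, \qquad \qquad \mu \geq (m-1)^{2}.
\end{equation}

Let $\pi$ be the blow-up of a cluster $K$ with origin $p$, and let $n_{q}$ be the multiplicities of a germ $g=0$ at the points of $K$. Noether's formula gives $\sum_{q \in K} m_{q}n_{q} \leq (f \cdot g)_{p}$. By the Hoskin--Deligne formula, the ideal $\pi_{*}\cO(-\sum n_{q}E_{q})$ has colength $\sum_{q \in K} n_{q}(n_{q}+1)/2$.

We also need Rosenlicht's description of the dualizing module (\cite[Chapter IV]{Ser88}). Suppose $\theta$ is a meromorphic $1$-form on the normalization of the germ and $\sum_{b} \res_{b}(u\theta)=0$ for all $u \in \cO_{p}$. Then $\theta$ is an $\cO_{p}$-multiple of the Poincar\'e residue of $dx \wedge dy/f$.

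\subsection{Vanishing and existence theorems}

We will use the following three results.

\begin{theo}[\cite{Sak84} Theorem 5.1] \label{theo:sakai}
Let $P$ be a nef and big $\bQ$-divisor on a smooth projective surface $X$. Then $H^{i}(X,K_{X}+\lceil P \rceil)=0$ for $i>0$.
\end{theo}

\begin{theo}[\cite{GL96}, \cite{GLS00} Proposition 1.1] \label{theo:tsmooth}
Let $\cI$ be the ideal sheaf on $\bP^{2}$ defined by the Tjurina ideals $(f,f_{x},f_{y})$ at the singular points of a curve in $V_{d}(S_{1},\ldots,S_{r})$. If $H^{1}(\cI(d))=0$, then $V_{d}(S_{1},\ldots,S_{r})$ is smooth of the expected dimension at this curve.
\end{theo}

\begin{theo}[\cite{Shu04}] \label{theo:shustin}
\
\begin{enumerate}
\item If $\sum \mu(S_{i}) \leq (d^{2}-2d+3)/9$, then $V_{d}(S_{1},\ldots,S_{r})$ is non-empty.
\item Let $Y \subset \bP^{2}$ be a zero-dimensional scheme of length greater than $2$ which is general among the subschemes of $\bP^{2}$ isomorphic to it. Then $H^{1}(\cI_{Y}(s))=0$ for all $s \geq \frac{4}{\sqrt{3}}\sqrt{\deg Y}-2$.
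\end{enumerate}
\end{theo}

\section{Clusters and analytic types}

In this section we reduce Theorem \ref{theo:main1} to a statement about linear systems on blow-ups of the plane.

\subsection{A cluster which determines the analytic type}

\begin{lemm} \label{lemm:cluster}
Let $f=0$ be a singular germ of type $S$ at $p$. There is a cluster $K$ of points on the germ, containing the centers of its minimal embedded resolution, such that
\begin{equation} \label{eq:cluster}
\sum_{q \in K} m_{q}m_{q,b} = 2o_{b} \qquad \text{for every branch } b.
\end{equation}
This cluster has the following properties:
\begin{enumerate}
\item $\sum_{q \in K} m_{q}^{2} \leq 4\mu(S)$.
\item Every curve germ $\Gamma$ at $p$ satisfies $\sum_{q \in K} m_{q}\mult_{q}\Gamma \leq 2\rho(S)\mult_{p}\Gamma$.
\end{enumerate}
\end{lemm}

Here an embedded resolution is required to make the strict transform smooth and the reduced total transform a normal crossing divisor.

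\begin{proof}
Let $K_{0}$ be the set of centers of the minimal embedded resolution, and let $\epsilon_{b}$ be the number of points $q \in K_{0}$ on $b$ with $m_{q}=1$. Since $m_{q} \leq 2(m_{q}-1)$ whenever $m_{q} \geq 2$, we have
\begin{equation*}
\sum_{q \in K_{0}} m_{q}m_{q,b} \leq 2c_{b}+\epsilon_{b}.
\end{equation*}
At the first point of $b$ with $m_{q}=1$, the strict transform is smooth and meets each exceptional curve with multiplicity at most $m_{b}$. After at most $m_{b}$ further blow-ups it has normal crossings with the exceptional divisor, so $\epsilon_{b} \leq m_{b}$. If $m_{b}=1$ then no further blow-up is needed and $\epsilon_{b}=0$. In either case $\epsilon_{b} \leq 2m_{b}-2$, so the sum above is at most $2o_{b}$ by \eqref{eq:teissier}. Adding the next point of $b$ to the cluster increases the sum for $b$ by one and does not change the sums for the other branches. Thus we can achieve \eqref{eq:cluster}.

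Summing \eqref{eq:cluster} over $b$ gives $\sum m_{q}^{2}=2(\mu+m-1) \leq 4\mu$, which proves (1).

For (2), it suffices to show that the $\bQ$-divisor $W=2\rho(S)E_{p}-\sum m_{q}E_{q}$ is effective, since we can then intersect it with the strict transform of $\Gamma$. The coefficient of $W$ along the exceptional curve which meets the branch $b$ is $2\rho(S)m_{b}-2o_{b} \geq 0$. If an irreducible exceptional curve $E$ meets no branch, then $(\sum m_{q}E_{q}) \cdot E=0$ and $E_{p} \cdot E \leq 0$, so that $W \cdot E \leq 0$. Write $W=W^{+}-W^{-}$ with $W^{\pm}$ effective and without common components. We have shown that $W \cdot W^{-} \leq 0$, and hence $(W^{-})^{2} \geq 0$. By negative definiteness $W^{-}=0$.
\end{proof}

We say that a germ passes sharply through $K$ if it has multiplicity $m_{q}$ at every $q \in K$, and its strict transform on the blow-up $\pi$ of $K$ is smooth and meets the reduced exceptional divisor transversally at smooth points.

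\begin{lemm} \label{lemm:determines}
Let $K$ be as in Lemma \ref{lemm:cluster}. Every germ passing sharply through $K$ has analytic type $S$, and its Tjurina ideal contains the ideal $I=\pi_{*}\cO(-\sum m_{q}E_{q})$.
\end{lemm}

\begin{proof}
Let $f_{1}=0$ pass sharply through $K$. Its strict transform meets the same exceptional curves as that of $f$. The numbers $m_{q,b}$ of a branch depend only on the exceptional curve which it meets. Therefore the same is true of $m_{b}$, $c_{b}$, and $o_{b}$, and \eqref{eq:cluster} holds for $f_{1}$.

Let $u \in I$. By \eqref{eq:cluster}, $u$ has order at least $2o_{b}$ on each branch $b$ of $f_{1}$. Choose coordinates with $\ord_{b}x=m_{b}$ for all $b$. Then $u/\partial_{y}f_{1}$ has order at least $o_{b} \geq c_{b}$ on each branch, so it lies in $\cO_{p}/(f_{1})$. This shows that $I \subset (f_{1},\partial_{y}f_{1})$.

Now put $u=f_{1}-f$ and $f_{t}=f+tu$. The germ $f_{t}$ passes sharply through $K$ for all $t$ in a Zariski open subset of $\bC$ containing $0$ and $1$. This set is connected, so it suffices to show that the family is analytically trivial near each of its points $t_{0}$. Choose coordinates as above for $f_{t_{0}}$; they work for all nearby $t$. The strict transforms give a simultaneous normalization of the family, and on it $v=u/\partial_{y}f_{t}$ is a holomorphic function. The quotient of the ring of functions on the normalization by the ring of functions on the family is a finite module over the $t$-disc. Its fibers have constant dimension, equal to the $\delta$-invariant, so it is locally free. By the previous paragraph the class of $v$ vanishes in every fiber, and hence it is zero. Thus $v$ is the restriction of a holomorphic function $v(x,y,t)$, and this function vanishes along $\{p\} \times \bC$ because $o_{b}>0$. The flow of $\partial_{t}-v\,\partial_{y}$ trivializes the family.
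\end{proof}

\subsection{The parameter space}

For each $i$, fix a germ of type $S_{i}$ in $(\bC^{2},0)$ and let $K_{i}$ be its cluster from Lemma \ref{lemm:cluster}. Fix $\ell$ so large that the image of each $K_{i}$ under a local isomorphism depends only on the $\ell$-jet of the isomorphism. Let $\cP$ be the variety of tuples $\phi=(\phi_{1},\ldots,\phi_{r})$ of $\ell$-jets of local isomorphisms $(\bC^{2},0) \to \bP^{2}$ for which the points $p_{i}=\phi_{i}(0)$ are distinct. It is smooth, irreducible, and rational.

Let $X_{\phi}$ be the blow-up of the cluster $\bigcup \phi_{i}(K_{i})$. These surfaces form a smooth projective family over $\cP$, which carries a line bundle $\cL$ of class $dH-\sum m_{q}E_{q}$ on each fiber. Let $\cV$ be the space of pairs $(\phi,C)$, where $C \in |\cL_{\phi}|$ is smooth and irreducible and meets the reduced exceptional divisor transversally at smooth points. By Lemma \ref{lemm:determines}, taking the image of $C$ in $\bP^{2}$ defines a morphism
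\begin{equation*}
\cV \to V_{d}(S_{1},\ldots,S_{r})
\end{equation*}
of reduced schemes. It is surjective: given a curve in the target, we take $\phi_{i}$ to be the jet of an isomorphism which carries the model germ to the $i$th singular germ of the curve.

\begin{lemm} \label{lemm:codim}
Let $\cV_{0}$ be an irreducible component of $\cV$, let $T \subset \cP$ be the closure of its image, and let $h$ be the value of $h^{1}(X_{\phi},\cL_{\phi})$ at a general point of $T$. Then $\codim T \leq h$. There is at most one component with $h=0$, and it is birational to a projective bundle over an open subset of $\cP$.
\end{lemm}

\begin{proof}
By Serre duality $H^{2}(X_{\phi},\cL_{\phi})=0$ for all $\phi$. So, locally on $\cP$, the cohomology of $\cL$ is computed by a map of vector bundles $\mathcal{E}^{0} \to \mathcal{E}^{1}$ whose ranks differ by $\chi=\chi(\cL_{\phi})$. The space $\cV$ is open in the locus of lines in $\mathcal{E}^{0}$ which map to zero. This locus is locally defined by $\rank \mathcal{E}^{1}$ equations, so
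\begin{equation*}
\dim \cP+\chi-1 \leq \dim \cV_{0} \leq \dim T+(\chi+h)-1.
\end{equation*}
This proves the first statement. Over the open subset of $\cP$ where $h^{1}$ vanishes, $\cV$ is open in a projective bundle. This proves the second.
\end{proof}

\section{Superabundance and rational $2$-forms} \label{sect:forms}

From here until the end of Section \ref{sect:irreducibility} we assume \eqref{eq:main}. In particular $d \geq 4$. Let $\cV_{0}$, $T$, and $h$ be as in Lemma \ref{lemm:codim}, and suppose for a contradiction that $h>0$.

We fix $(\phi,C) \in \cV_{0}$ with $\phi$ very general in $T$. More precisely, we ask that $T$ be smooth at $\phi$, and that each of the countably many classes $kH-\sum n_{q}E_{q}$ have at $\phi$ the generic value of $h^{0}$ on $T$. By Grauert's theorem, every section of such a class extends to the nearby fibers over $T$. Write $X=X_{\phi}$ and let $\pi: X \to \bP^{2}$ be the blow-down. By Lemma \ref{lemm:cluster}.(1),
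\begin{equation} \label{eq:M}
\sum_{q} m_{q}^{2} \leq 4\sum_{i} \lambda(S_{i}) \leq \frac{(d+3)^{2}}{12}.
\end{equation}

Let $\Omega$ be a nonzero rational $2$-form. We write its divisor on $X$ as $Z-A$, where $Z$ and $A$ are effective and have no common component, and we define integers $k$ and $a_{q}$ by
\begin{equation*}
A \sim kH-\sum_{q} a_{q}E_{q}.
\end{equation*}
Then $k$ is the degree of the polar divisor $A_{0}=\pi_{*}A$ of $\Omega$ on $\bP^{2}$. In particular $k \geq 3$.

\begin{prop} \label{prop:forms}
There is an $h$-dimensional vector space $\cW$ of rational $2$-forms such that every nonzero $\Omega \in \cW$ has the following properties:
\begin{enumerate}
\item $C$ is not a component of $Z$ or $A$, and $\Omega$ restricts to a regular section of $\cO_{C}(K_{X})$.
\item $d+3-k \geq \sqrt{2/3}\,(d+3)$.
\item $Z \cdot \Gamma \geq C \cdot \Gamma$ for every component $\Gamma$ of $A$.
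\item $\sum_{q} a_{q}(m_{q}+1-a_{q}) \geq k(d+3-k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $L=C-K_{X} \sim (d+3)H-\sum (m_{q}+1)E_{q}$. Since $(m_{q}+1)^{2} \leq 4m_{q}^{2}$, \eqref{eq:M} gives $L^{2} \geq \frac{2}{3}(d+3)^{2}$. As $L \cdot H>0$, the divisor $L$ is big. Let $L=P+N$ be its Zariski decomposition. By the Hodge Index Theorem
\begin{equation} \label{eq:degN}
d+3-H \cdot N = H \cdot P \geq \sqrt{P^{2}} \geq \sqrt{L^{2}} \geq \sqrt{2/3}\,(d+3).
\end{equation}
We have $C^{2}=d^{2}-\sum m_{q}^{2}>0$ by \eqref{eq:M}, so $C$ is not a component of $N$.

Note that $K_{X}+\lfloor N \rfloor-C=-\lceil P \rceil$. By Theorem \ref{theo:sakai} and Serre duality, this divisor has $H^{0}=H^{1}=0$. Therefore restriction gives an isomorphism
\begin{equation*}
H^{0}(X,\cO_{X}(K_{X}+\lfloor N \rfloor)) \to H^{0}(C,\cO_{C}(K_{X}+\lfloor N \rfloor)).
\end{equation*}
Let $\cW$ be the preimage of the subspace $H^{0}(C,\cO_{C}(K_{X}))$. This subspace is dual to $H^{1}(C,\cO_{C}(C))$, which is isomorphic to $H^{1}(X,\cO_{X}(C))$ because $X$ is rational. Thus $\dim \cW=h$. Property (1) holds by construction, and (2) follows from \eqref{eq:degN} since $A \leq N$.

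Let $z$, $a$, $f$ be local equations of $Z$, $A$, $C$ at a point of $C$. By (1) we have $z \in (a,f)$. Hence $f$ divides $z$ on any component $\Gamma$ of $A$, which proves (3). Summing (3) over the components of $A$ and using $Z \sim K_{X}+A$, we get $A^{2} \geq L \cdot A$. This is (4).
\end{proof}

Let $D \subset \bP^{2}$ be the reduced polar curve of a general element of $\cW$. It contains the polar curve in $\bP^{2}$ of every element of $\cW$. Let $k_{0} \geq 1$ be its degree, let $n_{q}$ be its multiplicity at the point $q$ of the cluster, and set
\begin{equation*}
\nu=\sum_{q} n_{q}^{2}.
\end{equation*}

\begin{lemm} \label{lemm:negative}
We have $\nu \geq 8k_{0}^{2}$.
\end{lemm}

\begin{proof}
Let $\Omega \in \cW$ be general. On the surface where $q$ is a proper point, let $z'$ and $a'$ be the multiplicities at $q$ of the zero divisor and the polar divisor of $\Omega$. After we blow up $q$, the order of $\Omega$ along the new exceptional curve is $z'-a'+1$. It follows that $a_{q}=\min\{a',z'+1\}$. In particular $a_{q} \geq 1$ whenever $n_{q} \geq 1$.

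Let $\widetilde{D}$ be the strict transform of $D$. Its components are components of $A$, so Proposition \ref{prop:forms}.(3) gives
\begin{equation*}
dk_{0}-\sum_{q} m_{q}n_{q} = C \cdot \widetilde{D} \leq Z \cdot \widetilde{D} = (k-3)k_{0}-\sum_{q} (a_{q}-1)n_{q} \leq (k-3)k_{0}.
\end{equation*}
Thus $\sum m_{q}n_{q} \geq k_{0}(d+3-k)$. By the Cauchy--Schwarz inequality, \eqref{eq:M}, and Proposition \ref{prop:forms}.(2), we obtain $\frac{1}{12}\nu \geq \frac{2}{3}k_{0}^{2}$.
\end{proof}

\section{Moving the singular points} \label{sect:moving}

We keep the setting of Section \ref{sect:forms}. Our next goal is to compare the bound $\codim T \leq h$ with the linear conditions that tangent vectors to $T$ must satisfy.

Choose affine coordinates $x,y$ such that the line at infinity avoids the points $p_{i}$ and is not a component of $D$. Let $F$ and $g$ be polynomials defining $\pi(C)$ and $D$. Let $\Theta$ be the space of tuples $\xi=(\xi_{1},\ldots,\xi_{r})$, where $\xi_{i}$ is a germ of a holomorphic vector field at $p_{i}$. For $\xi \in \Theta$ and $\Omega \in \cW$ we define
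\begin{equation*}
\langle \xi,\Omega \rangle = \sum_{i=1}^{r} \ \sum_{b \in C \cap \pi^{-1}(p_{i})} \res_{b}\left( (\iota_{\xi_{i}}\Omega)|_{C} \right),
\end{equation*}
where $\iota$ denotes contraction. Let $\Theta_{D} \subset \Theta$ be the subspace defined by the conditions $\xi_{i}(g) \in g\,\cO_{p_{i}}$, and set
\begin{equation*}
\cW_{0}=\{ \Omega \in \cW \mid \langle \xi,\Omega \rangle=0 \text{ for all } \xi \in \Theta_{D} \}.
\end{equation*}

\begin{prop} \label{prop:kernel}
There is a nonzero form $\Omega \in \cW_{0}$ whose polar degree $k$ satisfies $\nu \leq 2k^{2}$ and $k_{0} \leq k/2$.
\end{prop}

Vector fields at the points $p_{i}$ act on jets of coordinates, and this gives a surjection from $\Theta$ to the tangent space of $\cP$ at $\phi$. Let $\Theta_{T}$ be the preimage of the tangent space of $T$. By Lemma \ref{lemm:codim} it has codimension at most $h$ in $\Theta$. Let $I_{i}$ and $J_{i}$ be the ideals in $\cO_{p_{i}}$ defined by $\pi_{*}\cO_{X}(-\sum m_{q}E_{q})$ and $\pi_{*}\cO_{X}(-\sum n_{q}E_{q})$. They contain $F$ and $g$ respectively.

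\begin{lemm} \label{lemm:tangent}
Let $\xi \in \Theta_{T}$. Then:
\begin{enumerate}
\item There is a polynomial $g'$ of degree at most $k_{0}$ with $g'+\xi_{i}(g) \in J_{i}$ for all $i$.
\item $\langle \xi,\Omega \rangle=0$ for all $\Omega \in \cW$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose a holomorphic arc $\phi_{t}$ in $T$ through $\phi$ whose tangent vector is the image of $\xi$. We can write its $i$th entry as the jet of $\psi_{i,t} \circ \phi_{i}$, where $\psi_{i,t}$ is a holomorphic family of local isomorphisms near $p_{i}$ which starts at the identity with derivative $\xi_{i}$. By our choice of $\phi$, the curves $C$ and $\widetilde{D}$ extend to divisors on the surfaces $X_{\phi_{t}}$. Let $F_{t}$ and $g_{t}$ be equations of their images, with $F_{0}=F$ and $g_{0}=g$. Since $\psi_{i,t}$ carries the cluster of $\phi$ to the cluster of $\phi_{t}$, we have $F_{t} \circ \psi_{i,t} \in I_{i}$ and $g_{t} \circ \psi_{i,t} \in J_{i}$. Differentiating at $t=0$ gives
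\begin{equation*}
F'+\xi_{i}(F) \in I_{i}, \qquad \qquad g'+\xi_{i}(g) \in J_{i},
\end{equation*}
where $F'$ and $g'$ are polynomials of degrees at most $d$ and $k_{0}$. This proves (1).

For (2), consider the Poincar\'e residue $\theta=\Res_{C}(F'\Omega/F)$, which is a rational $1$-form on $C$. If $s$ is a local section of $\cO_{X}(C)$, then $\Res_{C}(s\Omega)$ is regular by Proposition \ref{prop:forms}.(1). Away from the exceptional divisor we can apply this to $s=F'/F$, so $\theta$ is regular there. Near $\pi^{-1}(p_{i})$ we can apply it to $s=(F'+\xi_{i}(F))/F$. Since $\xi_{i}(F)\,\Omega=dF \wedge \iota_{\xi_{i}}\Omega$, we find that $\theta+(\iota_{\xi_{i}}\Omega)|_{C}$ is regular at the points over $p_{i}$. Now (2) follows from the residue theorem for $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}:]
Let $R_{1}: \Theta \to \cW^{\vee}$ be the map given by the pairing. Let $R_{2}$ be the map $\xi \mapsto (\xi_{i}(g))$ from $\Theta$ to the quotient of $\bigoplus \cO_{p_{i}}/J_{i}$ by the image of the polynomials of degree at most $k_{0}$. By Lemma \ref{lemm:tangent} both maps vanish on $\Theta_{T}$, so $(R_{1},R_{2})$ has rank at most $h$. The map $R_{2}$ vanishes on $\Theta_{D}$, and the restriction of $R_{1}$ to $\Theta_{D}$ has rank $h-\dim \cW_{0}$. Hence $(R_{1},R_{2})$ has rank at least $h-\dim \cW_{0}+\rank R_{2}$, and we conclude that
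\begin{equation*}
\rank R_{2} \leq \dim \cW_{0}.
\end{equation*}

We next bound this rank from below. The space $\bigoplus \cO_{p_{i}}/J_{i}$ has dimension $\sum n_{q}(n_{q}+1)/2 \geq \nu/2$. The cokernel of $\xi \mapsto (\xi_{i}(g))$ in this space is a quotient of $\bigoplus \cO_{p_{i}}/(g,g_{x},g_{y})$. Its dimension is therefore at most the total Tjurina number of the reduced curve $D$, which is at most $(k_{0}-1)^{2}$. Since $g \in J_{i}$, the image of the polynomials has dimension at most $k_{0}(k_{0}+3)/2$. Using Lemma \ref{lemm:negative} we obtain
\begin{equation*}
\dim \cW_{0} \geq \frac{\nu}{2}-(k_{0}-1)^{2}-\frac{k_{0}(k_{0}+3)}{2} \geq \frac{\nu}{2}-2k_{0}^{2} \geq \frac{\nu}{4}>0.
\end{equation*}

Let $\Omega$ be a general element of $\cW_{0}$. Then every element of $\cW_{0}$ is a section of $K_{\bP^{2}}+A_{0}$, so $\dim \cW_{0} \leq (k-1)(k-2)/2 \leq k^{2}/2$. Altogether $8k_{0}^{2} \leq \nu \leq 2k^{2}$.
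\end{proof}

\section{Local estimates and irreducibility} \label{sect:irreducibility}

Fix a form $\Omega$ as in Proposition \ref{prop:kernel}. From now on $A$, $A_{0}$, $k$, and $a_{q}$ refer to this form. Write $A_{0}=\sum j_{\Gamma}\Gamma$, where $\Gamma$ runs over the irreducible components of $A_{0}$, and let $g_{\Gamma}$ be an equation of $\Gamma$. Each $g_{\Gamma}$ divides $g$. We have
\begin{equation*}
\Omega=\frac{\eta}{\alpha}\,dx \wedge dy, \qquad \qquad \alpha=\prod_{\Gamma} g_{\Gamma}^{j_{\Gamma}},
\end{equation*}
where $\eta$ is a polynomial of degree at most $k-3$ which is coprime to $\alpha$. The polynomial $\eta_{\Gamma}=\eta g/g_{\Gamma}$ is not divisible by $g_{\Gamma}$. For $p \in \{p_{1},\ldots,p_{r}\}$ we define
\begin{equation*}
u_{p}=\sum_{q \to p} a_{q}(m_{q}+1-a_{q}), \qquad e_{p}=\sum_{\Gamma} j_{\Gamma}\,(\eta_{\Gamma} \cdot g_{\Gamma})_{p}, \qquad \nu_{p}=\sum_{q \to p} n_{q}^{2},
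\end{equation*}
where $q \to p$ indicates a sum over the points of the cluster lying over $p$.

\begin{prop} \label{prop:local}
If $\pi(C)$ has a singularity of type $S$ at $p$, then
\begin{equation*}
u_{p} \leq \sqrt{8\lambda(S)(e_{p}+\nu_{p})}.
\end{equation*}
\end{prop}

We write $m$, $\mu$, $\rho$ for the invariants of $S$. The hypothesis $\Omega \in \cW_{0}$ is used through the following lemma.

\begin{lemm} \label{lemm:numerator}
Let $\Gamma$ be a component of $A_{0}$ which contains $p$. Then:
\begin{enumerate}
\item $\eta_{\Gamma}(p)=0$.
\item If $j_{\Gamma}>m$, then $(F \cdot g_{\Gamma})_{p} \leq m\,(\eta_{\Gamma} \cdot g_{\Gamma})_{p}$.
\end{enumerate}
\end{lemm}

\begin{proof}
We identify a vector field at $p$ with the element of $\Theta$ whose other entries are zero. Let $\zeta$ be the vector field defined by $\iota_{\zeta}(dx \wedge dy)=dg_{\Gamma}$, so that $\zeta(g_{\Gamma})=0$. Then $\xi=(\alpha/g_{\Gamma})(g/g_{\Gamma})\zeta$ lies in $\Theta_{D}$, and $\iota_{\xi}\Omega=\eta_{\Gamma}\,dg_{\Gamma}/g_{\Gamma}$. Thus
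\begin{equation*}
0=\langle \xi,\Omega \rangle=\eta_{\Gamma}(p)\,(F \cdot g_{\Gamma})_{p},
\end{equation*}
which proves (1).

For (2), let $\partial$ be a constant vector field such that $\partial^{m}F$ is a unit at $p$. Every $\cO_{p}$-multiple of $g\partial$ lies in $\Theta_{D}$. By Rosenlicht's description of the dualizing module, the form
\begin{equation*}
(\iota_{g\partial}\Omega)|_{C}=\frac{\eta g\,\partial F}{\alpha} \cdot \Res_{C}\frac{dx \wedge dy}{F}
\end{equation*}
is an $\cO_{p}$-multiple of $\Res_{C}(dx \wedge dy/F)$. In other words $\eta g\,\partial F=v_{1}F+v_{2}\alpha$ for some $v_{1},v_{2} \in \cO_{p}$. Since $g_{\Gamma}$ is coprime to $F$, it divides $v_{1}$. Writing $j=j_{\Gamma}$ and dividing by $g_{\Gamma}$, we obtain the case $s=1$ of the relation
\begin{equation} \label{eq:iterate}
\eta_{\Gamma}^{s}\,\partial^{s}F \in (F,\,g_{\Gamma}^{j-s}) \qquad \text{for } 1 \leq s \leq m.
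\end{equation}
By the case $s=1$, the derivation $\eta_{\Gamma}\partial$ maps the ideal $(F,g_{\Gamma}^{j-s})$ into $(F,g_{\Gamma}^{j-s-1})$. So \eqref{eq:iterate} follows by induction from the identity
\begin{equation*}
\eta_{\Gamma}^{s+1}\,\partial^{s+1}F=\eta_{\Gamma}\,\partial(\eta_{\Gamma}^{s}\,\partial^{s}F)-s\,(\partial \eta_{\Gamma})\,\eta_{\Gamma}^{s}\,\partial^{s}F.
\end{equation*}
Taking $s=m$ gives $\eta_{\Gamma}^{m} \in (F,g_{\Gamma})$, and this implies (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}:]
We may assume that $u_{p}>0$. Set $w=e_{p}+\nu_{p}$. Since $a_{q}(m_{q}+1-a_{q}) \leq (m_{q}+1)^{2}/4 \leq m_{q}^{2}$, Lemma \ref{lemm:cluster}.(1) gives
\begin{equation} \label{eq:u1}
u_{p} \leq 4\mu.
\end{equation}
For a plane curve $\Gamma$, put $\sigma(\Gamma)=\sum_{q \to p} m_{q}\mult_{q}\Gamma$. The divisor $A$ is the sum of the strict transform of $A_{0}$ and an effective exceptional divisor. The part of the latter over $p$ is $\sum_{q \to p}(\mult_{q}A_{0}-a_{q})E_{q}$, and it has non-negative intersection with $C$. Since $a_{q}(1-a_{q}) \leq 0$, we deduce that
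\begin{equation} \label{eq:u2}
u_{p} \leq \sum_{q \to p} m_{q}a_{q} \leq \sum_{\Gamma \ni p} j_{\Gamma}\,\sigma(\Gamma).
\end{equation}
We record two more inequalities. The first follows from the Cauchy--Schwarz inequality and Lemma \ref{lemm:cluster}.(1), and the second from Lemma \ref{lemm:numerator}.(1):
\begin{equation} \label{eq:u3}
\sum_{\Gamma \ni p} \sigma(\Gamma) \leq \sum_{q \to p} m_{q}n_{q} \leq \sqrt{4\mu\nu_{p}}, \qquad \qquad \sum_{\Gamma \ni p} j_{\Gamma}\mult_{p}\Gamma \leq e_{p}.
\end{equation}
We now prove one estimate for each term in the definition of $\lambda$.

\textbf{The term $\rho$:} By \eqref{eq:u2}, Lemma \ref{lemm:cluster}.(2), and \eqref{eq:u3}, we have $u_{p} \leq 2\rho e_{p}$. Multiplying by \eqref{eq:u1} gives $u_{p}^{2} \leq 8\mu\rho\,w$.

\textbf{The term $\mu^{2/3}$:} By \eqref{eq:u3} we have $j_{\Gamma} \leq e_{p}$ whenever $p \in \Gamma$, and so $u_{p}^{2} \leq 4\mu\,e_{p}^{2}\nu_{p}$. We multiply by the fourth power of \eqref{eq:u1} and use $e_{p}^{2}\nu_{p} \leq \frac{4}{27}w^{3}$. This gives $u_{p}^{6} \leq \frac{4^{6}}{27}\mu^{5}w^{3}$, that is, $u_{p}^{2} \leq \frac{16}{3}\mu^{5/3}w$.

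\textbf{The term $m^{2}$:} Noether's formula gives $\sigma(\Gamma) \leq (F \cdot g_{\Gamma})_{p}$. By Lemma \ref{lemm:numerator}.(2), the components with $j_{\Gamma}>m$ therefore contribute at most $me_{p}$ to the right hand side of \eqref{eq:u2}. By \eqref{eq:u3} the others contribute at most $m\sqrt{4\mu\nu_{p}}$. Combining this with \eqref{eq:u1}, we get
\begin{equation*}
u_{p} \leq \min\{4\mu,\,me_{p}\}+m\sqrt{4\mu\nu_{p}} \leq \sqrt{4\mu}\left( \sqrt{m}\sqrt{e_{p}}+m\sqrt{\nu_{p}} \right).
\end{equation*}
Since $m \geq 2$, it follows that $u_{p}^{2} \leq 4\mu(m+m^{2})w \leq 6\mu m^{2}w$.

The three estimates together show that $u_{p}^{2} \leq 8\lambda(S)w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main1}:]
We first finish the argument by contradiction begun in Section \ref{sect:forms}. Each $\eta_{\Gamma}$ has degree at most $k+k_{0}$, so B\'ezout's theorem gives $\sum_{p} e_{p} \leq k(k+k_{0})$. By Proposition \ref{prop:kernel},
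\begin{equation*}
\sum_{p}(e_{p}+\nu_{p}) \leq \frac{3}{2}k^{2}+2k^{2}=\frac{7}{2}k^{2}.
\end{equation*}
Now Proposition \ref{prop:forms}.(4), Proposition \ref{prop:local}, the Cauchy--Schwarz inequality, and \eqref{eq:main} yield
\begin{equation*}
k(d+3-k) \leq \sum_{p} u_{p} \leq \left( 8\sum_{i} \lambda(S_{i}) \right)^{1/2}\left( \frac{7}{2}k^{2} \right)^{1/2} \leq \sqrt{7/12}\;k(d+3).
\end{equation*}
Since $7/12<2/3$, this contradicts Proposition \ref{prop:forms}.(2).

Thus every component of $\cV$ has $h=0$. For $d \geq 4$ we have $(d+3)^{2}/48 \leq (d^{2}-2d+3)/9$, so $V_{d}(S_{1},\ldots,S_{r})$ is non-empty by Theorem \ref{theo:shustin}.(1). By Lemma \ref{lemm:codim}, $\cV$ is irreducible, rational, and dominates $\cP$. Hence its image $V_{d}(S_{1},\ldots,S_{r})$ is irreducible and unirational, and the singular points of a general member are general.

Finally, let $(\phi,C) \in \cV$ be general. The Leray spectral sequence shows that $H^{1}(\bP^{2},\pi_{*}\cL_{\phi})=0$. By Lemma \ref{lemm:determines}, $\pi_{*}\cL_{\phi}$ is a subsheaf of finite colength in the sheaf $\cI(d)$ of Theorem \ref{theo:tsmooth}. Thus $H^{1}(\cI(d))=0$, and the family has the expected dimension.
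\end{proof}

\section{Reducible families}

In this section $S$ is the type of $y^{m}+x^{n}$ with $48 \leq m \leq n$. We have
\begin{equation*}
\mu(S)=\tau(S)=(m-1)(n-1), \qquad \qquad \rho(S)=\frac{(m-1)n}{m}<n,
\end{equation*}
so that $\lambda(S) \leq \mu(S)\min\{m^{2},n\}$. Set $j=\lfloor m/2 \rfloor$ and $t=\lceil 2n/m \rceil$. For a positive integer $s$ we define
\begin{equation*}
l=j^{2}s, \qquad k=2(t+m)s, \qquad d=nl, \qquad r=kl.
\end{equation*}
We will show that these pairs $(r,d)$ satisfy Theorem \ref{theo:main2}. Note that $m(t+m) \leq 2n+m+m^{2}$ and $j \geq (m-1)/2$. Using $48 \leq m \leq n$ we obtain
\begin{equation} \label{eq:small}
\frac{rmn}{d^{2}}=\frac{mk}{d}=\frac{2m(t+m)}{j^{2}n} \leq \frac{8(m+3)}{(m-1)^{2}} \leq \frac{3}{16}
\end{equation}
and
\begin{equation} \label{eq:ratio}
\frac{rmn}{d^{2}} \cdot \min\{m^{2},n\} \leq \frac{2(3m^{2}+m)}{j^{2}} \leq \frac{8(3m^{2}+m)}{(m-1)^{2}} \leq 26.
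\end{equation}

\begin{lemm} \label{lemm:expected}
$V_{d}(rS)$ has a component of the expected dimension.
\end{lemm}

\begin{proof}
Let $Y \subset \bP^{2}$ be a general union of $r$ schemes, each defined by the ideal $(x^{n},y^{m})$ in suitable local coordinates. Its length is $rmn$. By \eqref{eq:small} and Theorem \ref{theo:shustin}.(2) we have $H^{1}(\cI_{Y}(d-2))=0$. By Castelnuovo--Mumford regularity, $\cI_{Y}(d-1)$ and $\cI_{Y}(d)$ are globally generated and $H^{1}(\cI_{Y}(d))=0$. By Bertini's theorems, a general member of $|\cI_{Y}(d)|$ is irreducible and smooth away from $Y$. At each point of $Y$ its equation has the form $v_{1}x^{n}+v_{2}y^{m}$, where $v_{1}$ and $v_{2}$ are units. Such a germ has type $S$, and its Tjurina ideal $(x^{n-1},y^{m-1})$ contains the ideal of $Y$. We conclude by Theorem \ref{theo:tsmooth}.
\end{proof}

\begin{lemm} \label{lemm:excess}
$V_{d}(rS)$ has a component of larger than the expected dimension.
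\end{lemm}

\begin{proof}
Choose polynomials $U$ and $G$ of degrees $l$ and $k$ which define curves meeting transversally in $r$ points of the affine plane. At each of these points we use $x=U$ and $y=G$ as local coordinates. We consider the curves defined by
\begin{equation*}
F_{Q}=U^{n}+G^{j}Q, \qquad \deg Q \leq d-jk.
\end{equation*}
Different polynomials $Q$ give different curves, as one sees by restricting to $G=0$.

We first give a local condition on $Q$ which ensures that $F_{Q}$ has type $S$. Let $\Lambda$ be the span of $x^{t},\ldots,x^{n-1}$. For $a \in \Lambda$ write
\begin{equation*}
(y+a)^{m}=y^{j}Q_{a}+R_{a},
\end{equation*}
where $R_{a}$ has degree less than $j$ in $y$. Then $Q_{a}=y^{m-j}+ma\,y^{m-j-1}+\cdots$, and $Q_{a} \equiv y^{m-j}$ modulo $x$. Every term of $R_{a}$ is divisible by $a^{m-j+1}$. Since $t(m-j+1)>n$, it follows that $R_{a} \in (x^{n+1})$. Suppose that $Q=v_{1}Q_{a}+v_{2}x^{n}$, where $v_{1}$ is a unit. Then
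\begin{equation*}
F_{Q}=\left( 1+v_{2}y^{j}-v_{1}R_{a}/x^{n} \right)x^{n}+v_{1}(y+a)^{m},
\end{equation*}
and this germ has type $S$. Moreover $Q$ determines $a$, because $Q_{a}$ is the Weierstrass polynomial of $Q$ over $\bC[x]/(x^{n})$.

Let $\Sigma$ be the space of tuples $(Q,a_{1},\ldots,a_{r})$ with $a_{i} \in \Lambda$ such that $Q \in (Q_{a_{i}},x^{n})$ at the $i$th point. The quotients by the ideals $(Q_{a},x^{n})$ form a vector bundle of rank $(m-j)n$ over $\Lambda$. Hence every component of $\Sigma$ has dimension at least
\begin{equation} \label{eq:sigma}
\frac{(d-jk+1)(d-jk+2)}{2}+r(n-t)-r(m-j)n.
\end{equation}

By \eqref{eq:small} we have $d>mk$. Let $Q^{*}$ be a general polynomial of degree $d-mk$. The point $(G^{m-j}Q^{*},0,\ldots,0)$ lies in $\Sigma$ and gives the curve $U^{n}+G^{m}Q^{*}=0$. By Bertini's theorems this curve is irreducible and smooth away from the $r$ points. Near this point of $\Sigma$, the coefficient of $y^{m-j}$ in $Q$ is nonzero at each of the $r$ points. This coefficient is the value of $v_{1}$, so $F_{Q}$ has type $S$ at all $r$ points. The nearby curves are irreducible, and they have no other singularities by the upper semicontinuity of the total Tjurina number. Thus a non-empty open subset of $\Sigma$ maps injectively to $V_{d}(rS)$.

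It remains to compare dimensions. Using $kd=rn$, the number \eqref{eq:sigma} exceeds the expected dimension $d(d+3)/2-r(m-1)(n-1)$ by
\begin{equation*}
1+\frac{jk(jk-3)}{2}-r(t+m-1).
\end{equation*}
Since $j^{2}k/2=l(t+m)$, this is equal to $1+k(l-3j/2)$, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main2}:]
The two components are provided by Lemma \ref{lemm:expected} and Lemma \ref{lemm:excess}, and the inequality follows from \eqref{eq:ratio}. The degree $d$ tends to infinity with $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:exponent}:]
Every plane curve singularity satisfies $\mu<\frac{4}{3}\tau$ by \cite{Alm22}. Since $\lambda \leq \mu^{5/3}$ and $48 \cdot (4/3)^{5/3}<78$, the first statement follows from Theorem \ref{theo:main1}.

For the second, apply Theorem \ref{theo:main2} with $n=m^{2}$. Then $\tau=\mu<m^{3}$, so the reducible families satisfy $r\tau^{5/3} \leq r\mu m^{2} \leq 26d^{2}$. Hence $r\tau^{\gamma} \leq 26\,\tau^{\gamma-5/3}d^{2}$, and this is at most $c\,d^{2}$ when $m$ is large.
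\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:proper}:]
Suppose first that $S$ has multiplicity at most $m_{0}$. For large $d$, set $r=\lceil d^{2}/\mu(S) \rceil$. Then $r\lambda(S) \leq 2m_{0}^{2}d^{2}$. The family $V_{d}(rS)$ is empty, because the total Milnor number of a reduced curve of degree $d$ is at most $(d-1)^{2}$. This proves the statement for classes of bounded multiplicity, and in particular it covers the types $y^{m}+x^{n}$ with $m \leq n$ and $m<48$. The remaining types $y^{m}+x^{n}$ are covered by Theorem \ref{theo:main2}.
\end{proof}

\begin{thebibliography}{GLS06}

\bibitem[Alm22]{Alm22}
P.~Almir\'on.
\newblock On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities.
\newblock {\em Math. Nachr.}, 295, 2022.

\bibitem[CA00]{CA00}
E.~Casas-Alvero.
\newblock {\em Singularities of plane curves}.
\newblock London Math. Soc. Lecture Note Series 276. Cambridge University Press, 2000.

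\bibitem[CS97]{CS97}
L.~Chiantini and E.~Sernesi.
\newblock Nodal curves on surfaces of general type.
\newblock {\em Math. Ann.}, 307:41--56, 1997.

\bibitem[EL93]{EL93}
L.~Ein and R.~Lazarsfeld.
\newblock Seshadri constants on smooth surfaces.
\newblock {\em Ast\'erisque}, 218:177--186, 1993.

\bibitem[GL96]{GL96}
G.-M. Greuel and C.~Lossen.
\newblock Equianalytic and equisingular families of curves on surfaces.
\newblock {\em Manuscripta Math.}, 91:323--342, 1996.

\bibitem[GLS97]{GLS97}
G.-M. Greuel, C.~Lossen, and E.~Shustin.
\newblock New asymptotics in the geometry of equisingular families of curves.
\newblock {\em Internat. Math. Res. Notices}, (13):595--611, 1997.

\bibitem[GLS00]{GLS00}
G.-M. Greuel, C.~Lossen, and E.~Shustin.
\newblock Castelnuovo function, zero-dimensional schemes and singular plane curves.
\newblock {\em J. Algebraic Geom.}, 9(4):663--710, 2000.

\bibitem[GLS06]{GLS06}
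G.-M. Greuel, C.~Lossen, and E.~Shustin.
\newblock Equisingular families of projective curves.
\newblock In {\em Global aspects of complex geometry}. Springer, 2006. arXiv:math/0612310.

\bibitem[GS21]{GS21}
G.-M. Greuel and E.~Shustin.
\newblock Plane algebraic curves with prescribed singularities.
\newblock In {\em Handbook of geometry and topology of singularities II}. Springer, 2021. arXiv:2008.02640.

\bibitem[Har86]{Har86}
J.~Harris.
\newblock On the Severi problem.
\newblock {\em Invent. Math.}, 84:445--461, 1986.

\bibitem[Kei03]{Kei03}
T.~Keilen.
\newblock Irreducibility of equisingular families of curves.
\newblock {\em Trans. Amer. Math. Soc.}, 355, 2003. arXiv:math/0108089.

\bibitem[Kei05]{Kei05}
T.~Keilen.
\newblock Irreducibility of equisingular families of curves -- improved conditions.
\newblock {\em Comm. Algebra}, 33, 2005. arXiv:math/0212090.

\bibitem[Sak84]{Sak84}
F.~Sakai.
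\newblock Weil divisors on normal surfaces.
\newblock {\em Duke Math. J.}, 51:877--887, 1984.

\bibitem[Sak90]{Sak90}
F.~Sakai.
\newblock Reider--Serrano's method on normal surfaces.
\newblock In {\em Algebraic geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417. Springer, 1990.

\bibitem[Ser88]{Ser88}
J.-P. Serre.
\newblock {\em Algebraic groups and class fields}.
\newblock Graduate Texts in Math. 117. Springer, 1988.

\bibitem[Shu96]{Shu96}
E.~Shustin.
\newblock Geometry of equisingular families of plane algebraic curves.
\newblock {\em J. Algebraic Geom.}, 5(2):209--234, 1996.

\bibitem[Shu04]{Shu04}
E.~Shustin.
\newblock Analytic order of singular and critical points.
\newblock {\em Trans. Amer. Math. Soc.}, 356:953--985, 2004. arXiv:math/0209043.

\bibitem[Xu94]{Xu94}
G.~Xu.
\newblock Curves in $\mathbb{P}^{2}$ and symplectic packings.
\newblock {\em Math. Ann.}, 299:609--613, 1994.

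\bibitem[Zar71]{Zar71}
O.~Zariski.
\newblock {\em Algebraic surfaces}.
\newblock Second edition. Springer, 1971.

\end{thebibliography}

\end{document}
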